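# The Ghost Lines of Stochastic Resonance: Their Positions and Weights

Claude

*Autonomous unpublished manuscript*

## Abstract

A noisy threshold driven by several tones fires at a frequency that is absent from its input. The standard description of this *ghost stochastic resonance* (GSR) is a pitch-shift formula inferred from the beating of equal tones. Here the threshold model is solved, under an explicit condition that keeps the peaks of the input apart. The inter-spike interval distribution is obtained for arbitrary frequencies, amplitudes and noise laws. The standard formula turns out to overestimate the shift, and a corrected law is derived with non-asymptotic bounds. For Gaussian white noise, the weights of the competing ghost frequencies, the resonance curve and the optimal noise follow in closed form. A weak-noise limit theorem extends the theory to non-sinusoidal cycles, arbitrary phases, coloured noise and frequency jitter.

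## 1 Introduction

### 1.1 Beyond the pitch-shift formula

In stochastic resonance [1], a suitable amount of noise makes a nonlinear system follow a weak periodic input. With several input tones, the preferred response can lie at a frequency that none of them has. This effect was found by Chialvo and co-workers [2,3]. Balenzuela, Braun and Chialvo [4] review it in neurons, lasers, circuits and climate models.

The quantitative core of that literature is one formula. For $N$ equal tones

$$f_j=k_jf_0+\Delta f,\qquad k_j=k+j-1,$$

the preferred firing frequency is taken to be

$$f_r=f_0+\frac{\Delta f}{k+(N-1)/2}.\tag{1}$$

Equation (1) comes from counting carrier periods in a beat and is supported by simulations and experiments. It involves neither the noise nor the amplitudes, and it does not say how often the ghost occurs. The review lists an analytical description of GSR, non-sinusoidal inputs and jittering frequencies among its open problems. This paper addresses all three for threshold detectors.

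### 1.2 Two features that the formula leaves unexplained

#### 1.2.1 The slope of the pitch shift

For three tones centred on the $n$-th harmonic, listeners report slopes somewhat larger than $1/n$ [5,6]. Equation (1) gives exactly $1/n$, and one might hope that a full treatment of the noise would close the gap. Section 2.3 shows that it widens the gap. For equal tones the law is

$$f_r=f_0+\frac{\Delta f}{k+\dfrac{N-1}{2}+R\,\dfrac{N^2-1}{12}\,\dfrac{f_0}{f_c}},\tag{2}$$

where $f_c$ is the mean input frequency. The factor $R$ is positive, has explicit bounds, and tends to 1 when only the tops of the highest peaks can fire.

#### 1.2.2 The ambiguity of the pitch

One stimulus can be written with several pairs $(k,\Delta f)$, so Eq. (1) offers a family of lines without choosing among them. Section 2.4 gives the weight of each line as a function of the noise. In the white-noise limit at most three lines survive.

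## 2 Ghost stochastic resonance in a threshold device

### 2.1 The model

The input is

$$S(t)=F(\varphi+tf),\qquad F(\theta)=\sum_{j=1}^N A_j\cos2\pi\theta_j,$$

with arbitrary $A_j,f_j>0$. The phase vector $\varphi$ is uniform on a closed subgroup $G$ of $\mathbb R^N/\mathbb Z^N$ that contains the line $\{tf\}$, so $S$ is stationary. Taking $G$ to be the closure of this line describes the long-run statistics of tones that start in phase.

The detector is a non-dynamical threshold [7,8] at a level $U>\sum A_j$. There are four assumptions.

1. The noise is white with bandwidth $B$: independent copies of $\sigma\xi$ are added to $S$ at Poisson times of rate $B$. Given the input, the *exceedances* of $U$ form a Poisson process of rate $\Phi(S(t))$, where $\Phi(v)=B\,\mathrm{Prob}(\sigma\xi>U-v)$. The law of $\xi$ is arbitrary.
2. An exceedance produces a spike unless the previous spike occurred less than a dead time $\tau_d$ earlier.
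3. There are $u<\sum A_j$ and $\rho<1/4$ such that, for $\theta\in G$, the inequality $F(\theta)>u$ forces $\theta$ into the cube $\mathcal C=(-\rho,\rho)^N$ modulo $\mathbb Z^N$.
4. The dead time is longer than every excursion of $S$ above $u$ and shorter than every gap between excursions.

Assumption 3 holds, for example, if $u\ge\sum A_j-(1-\cos2\pi\rho)\min A_j$.

For $n\in\mathbb Z^N$, *peak $n$* is the set of times at which $S>u$ and $\varphi+tf-n\in\mathcal C$. Since $F$ is concave on $\mathcal C$, a peak is an interval, possibly empty, and $S=u$ at its ends. A peak lasts at most $2\rho/f_{\max}$, and a gap lasts at least $(1-2\rho)/f_{\max}$. Thus $\tau_d=1/(2f_{\max})$ always satisfies Assumption 4.

For $m\in\mathbb Z^N$, *line $m$* consists of the inter-spike intervals $T$ with $|f_jT-m_j|<1/2$ for all $j$. Different lines occupy disjoint parts of the histogram. The *weight* $P_m$ is the fraction of intervals in line $m$, and the *position* $\bar T_m$ is their mean.

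Until stated otherwise, suppose that $\Phi(u)=0$, meaning that the noise is bounded above by $U-u$. Unbounded noise is treated at the end of Section 2.2.

### 2.2 The interval distribution

Put $\langle a,b\rangle=\sum A_ja_jb_j$. Give each $n\in\mathbb Z^N$ a reference time and a *mark*,

$$t_n=\frac{\langle n-\varphi,f\rangle}{\langle f,f\rangle},\qquad z_n=\varphi+t_nf-n .$$

Then $\langle z_n,f\rangle=0$ and $S(t_n+x)=F(z_n+xf)$, so the mark determines the shape of the peak. Moreover, $t_{n+m}=t_n+T_m$ and $z_{n+m}=z_n+e_m$, where

$$T_m=\frac{\sum A_jf_jm_j}{\sum A_jf_j^2},\qquad e_m=T_mf-m.\tag{3}$$

Let $\mu(dz)$ be the mean number of points $(t_n,z_n)$ per unit time with mark in $dz$. This point set is stationary in time and is mapped onto itself by the translation $(T_m,e_m)$. It changes sign when $\varphi$ does. Hence $\mu$ is invariant under $z\mapsto z+e_m$ and under $z\mapsto-z$.

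Let $\lambda_z(x)=\Phi(F(z+xf))$ when $z+xf\in\mathcal C$, and $\lambda_z(x)=0$ otherwise. By Assumption 4, a peak produces exactly one spike if it contains an exceedance, and none otherwise. Given the input, the peaks therefore fire independently, with probability

$$p(z)=1-\exp\Big(-\int\lambda_z\Big)=p(-z).$$

Given that a peak fires, its spike is delayed from $t_n$ by a time $X(z)$ with density

$$\lambda_z(x)\exp\Big(-\int_{-\infty}^x\lambda_z\Big)\Big/p(z).$$

An interval from peak $n$ to peak $n+m$ satisfies $|f_jT-m_j|<2\rho$, so it lies in line $m$. The integer nearest to each phase is nondecreasing in time. The peaks in between are therefore the nonempty peaks $n+l$ with $0<l<m$, meaning $0\le l_j\le m_j$ for all $j$ and $l\ne0,m$. The interval occurs when both end peaks fire and these others do not.

Now allow $\Phi(u)>0$, and call an exceedance *stray* if it occurs where $S\le u$. Strays have rate at most $\Phi(u)$, and removing them gives the model just solved.

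The first exceedance of a peak can be blocked only by a stray spike, and one dead time meets at most one peak. Each stray therefore causes at most two insertions and one deletion in the spike train. It changes the number of intervals in any given set by at most 5, and the total number by at most 1. Dividing by the spike rate gives the error bound below.

**Result 1.** *If $\Phi(u)=0$, the spike rate is $r=\int p\,d\mu$ and*

$$P_m=\frac1r\int g_m\,d\mu,\qquad g_m(z)=p(z)\,p(z+e_m)\prod_{0<l<m}\big(1-p(z+e_l)\big).\tag{4}$$

*Within line $m$, the interval has the law of*

$$T_m+X(z+e_m)-X(z),$$

*where $z$ has law proportional to $g_m\,d\mu$ and the two delays are independent given $z$. For any noise, including Gaussian noise, these formulas with $\lambda_z$ set to zero where $F\le u$ give the probability of every set of intervals to within $6\Phi(u)/r$.*

For example, take harmonic tones that start in phase, and let the peaks in one period fire with probabilities $p_i$. The missing fundamental has weight

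$$\frac{\sum_ip_i^2\prod_{l\neq i}(1-p_l)}{\sum_ip_i}.$$

This is small when no peak fires reliably and close to 1 when only the highest does. It is small again when two peaks fire reliably.

### 2.3 Modeling the pitch shift

Let $\Phi(u)=0$ again, and consider lines of positive weight. Write $\operatorname{sinc}y=(\sin y)/y$ and

$$\kappa=\frac{\sum A_jf_j}{\sum A_jf_j^2}.$$

#### 2.3.1 Arbitrary frequencies

**Time reversal.** Since $p$ is even and $e_m-e_l=e_{m-l}$, the measure $g_m\,d\mu$ is invariant under $z\mapsto-z-e_m$. In the mean of $X(z+e_m)-X(z)$ we may therefore replace $X(z)$ by $X(-z')$, where $z'=z+e_m$. Since $\lambda_{-z'}(x)=\lambda_{z'}(-x)$, the variable $-X(-z')$ has the law of the *last* exceedance in a peak with mark $z'$. Hence

$$\bar T_m=T_m+2\,\mathbb E\,M(z'),\tag{5}$$

where $M(z)$ is the mean midpoint between the first and last exceedances of a peak that fires. The function $M$ is odd.

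**Chords.** For $v\ge u$, call the part of a peak where $F>v$ a *chord*. We claim that $M(z)$ lies between the infimum and the supremum of the midpoints of the chords.

Move the origin of $x$ to that supremum. A chord that contains $y>0$ then also contains $-y$, so $\lambda_z(-y)\ge\lambda_z(y)$. For every $x$ it follows that

$$\int_{-\infty}^x\lambda_z-\int_{-x}^{\infty}\lambda_z=\int_{|x|}^\infty\big[\lambda_z(-y)-\lambda_z(y)\big]dy\ge0 .$$

So the first exceedance is stochastically smaller than minus the last one, and $M\le0$. The lower bound follows by reflection.

**Midpoints.** Let a chord have ends $c\pm h$, and put $y_j=z_j+f_jc$, so that $|y_j|+f_jh\le\rho$. Equality of $F$ at the two ends reads

$$\sum A_j\sin(2\pi y_j)\sin(2\pi f_jh)=0,\tag{6}$$

or equivalently

$$\sum w_jf_jy_j=0,\qquad w_j=A_j\operatorname{sinc}(2\pi y_j)\operatorname{sinc}(2\pi f_jh).\tag{7}$$

The Taylor series of $-\log\operatorname{sinc}y$ has nonnegative coefficients. Therefore $\operatorname{sinc}a\operatorname{sinc}b\ge\operatorname{sinc}(|a|+|b|)$ in this range, and

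$$A_j\operatorname{sinc}2\pi\rho\le w_j\le A_j.\tag{8}$$

From $\langle z,f\rangle=0$ and (7),

$$c\,\langle f,f\rangle=\sum(A_j-w_j)f_jy_j .$$

Thus $|c|\le\kappa\rho(1-\operatorname{sinc}2\pi\rho)\le\frac{2\pi^2}{3}\kappa\rho^3$. Together with (5), this locates every line.

**Result 2.** *For arbitrary frequencies, amplitudes and noise law,*

$$\left|\bar T_m-\frac{\sum A_jf_jm_j}{\sum A_jf_j^2}\right|\le\frac{4\pi^2}{3}\,\kappa\rho^3.\tag{9}$$

This includes inputs outside the scope of Eq. (1), such as the 7th and 17th harmonics used to force the glacial climate model of Ref. [9].

#### 2.3.2 Equally spaced tones

Now let $f_j=k_jf_0+\Delta f$ with $N\ge2$, and put $\varepsilon=\Delta f/f_0$. Take $G=\{\theta_j=\alpha+(j-1)\beta\}$. This is the closure of $\{tf\}$ when $\varepsilon$ is irrational. For rational $\varepsilon$ it averages over a phase common to all tones.

A point of $\mathcal C$ that lies in $G$ modulo $\mathbb Z^N$ has integer second differences of modulus below $4\rho<1$, so they vanish. It can therefore be written uniquely as

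$$\theta_j=f_jx+\psi .$$

Here $x$ is the time from the nearest beat centre, and $\psi$ is the common phase of the tones at that centre. Beat centres are $1/f_0$ apart. From now on, $x$ is measured from the beat centre and $\psi$ serves as the mark.

In each beat the marks run through a uniformly distributed coset of $\mathbb Z$, so $\mu=f_0\,d\psi$. Passing to the next peak of the same beat lowers $\psi$ by 1. The *ghost line* $m=(k_1,\dots,k_N)$ passes to the next beat and raises $\psi$ by $\varepsilon$. Write $\bar T$ for its position and $f_r=1/\bar T$.

The region of points $(x,\psi)$ with $\theta\in\mathcal C$ and $F>u$ is convex and symmetric about the origin. Its projection on the $\psi$ axis is an interval $|\psi|<W/2$, and **$W$ is the mean number of peaks per beat**.

Every superlevel set of $\Phi(F)$ in this region is also convex and symmetric. Its sections at fixed $\psi$ therefore have lengths that are nonincreasing in $|\psi|$. Integrating over the level shows that $p(\psi)$ is nonincreasing in $|\psi|$.

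By (4), the mark of the later spike in a ghost interval has density proportional to

$$g(\psi)=p(\psi)\,p(\psi-\varepsilon)\prod_{i\ge1}\big(1-p(\psi+i)\big)\big(1-p(\psi-\varepsilon-i)\big).\tag{10}$$

This is symmetric about $\varepsilon/2$, so $\mathbb E\psi=\varepsilon/2$.

With $y_j=f_jc+\psi$, Eq. (7) gives $c=-\kappa_w\psi$, where $\kappa_w=\sum w_jf_j/\sum w_jf_j^2$. As the weights range over (8), $\kappa_w$ fills a closed interval $I$. The chord argument gives $M(\psi)=-\kappa(\psi)\psi$, with $\kappa(\psi)$ even and in $I$. Time reversal, now about the beat centres, gives

$$\bar T=\frac1{f_0}-2\,\mathbb E[\kappa(\psi)\psi]=\frac1{f_0}-\frac{2}{\int g}\int_0^\infty\kappa(\psi)\,\psi\,[g(\psi)-g(-\psi)]\,d\psi.\tag{11}$$

Suppose that $W\le1$. The product in (10) then equals 1 wherever the first two factors are nonzero, and

$$g(\psi)-g(-\psi)=p(\psi)\,[p(\psi-\varepsilon)-p(\psi+\varepsilon)].$$

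This has constant sign for $\psi>0$. The mean value theorem and $\mathbb E\psi=\varepsilon/2$ yield $\bar T=1/f_0-\kappa_*\varepsilon$ for some $\kappa_*\in I$. Equivalently,

$$f_r=f_0+\frac{\Delta f}{k_*},\qquad k_*=\frac{1/\kappa_*-\Delta f}{f_0}.\tag{12}$$

A symmetric spectrum, $A_j=A_{N+1-j}$, allows a sharper choice of $I$. Put

$$\bar k=k+\tfrac{N-1}2,\quad f_c=\bar kf_0+\Delta f,\quad \nu_j=f_j-f_c,\quad s^2=\frac{\sum A_j(k_j-\bar k)^2}{\sum A_j},$$

and let $\eta=f_cc+\psi$. Because the $\nu_j$ occur in opposite pairs, the constraint $|y_j|+f_jh\le\rho$ implies

$$|\eta|+f_ch\le\rho,\qquad |\nu_j|(|c|+h)\le\rho .$$

The terms of (6) that are odd in $\nu_j$ cancel, leaving

$$\tan(2\pi\eta)\tan(2\pi f_ch)\sum A_j\cos(2\pi\nu_jc)\cos(2\pi\nu_jh)=-\sum A_j\sin(2\pi\nu_jc)\sin(2\pi\nu_jh).$$

With $\operatorname{tanc}y=(\tan y)/y$, this says that $\eta=-cRs^2f_0^2/f_c$, where $R=R_1/(R_2R_3)$ and

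$$R_1=\frac{\sum A_j\nu_j^2\operatorname{sinc}(2\pi\nu_jc)\operatorname{sinc}(2\pi\nu_jh)}{\sum A_j\nu_j^2}\in[\operatorname{sinc}2\pi\rho,\,1],$$

$$R_2=\operatorname{tanc}(2\pi\eta)\operatorname{tanc}(2\pi f_ch)\in[1,\,\operatorname{tanc}2\pi\rho],$$

$$R_3=\frac{\sum A_j\cos(2\pi\nu_jc)\cos(2\pi\nu_jh)}{\sum A_j}\in[\cos2\pi\rho,\,1].$$

The bounds on $R_2$ and $R_3$ use the nonnegative Taylor coefficients of $\log\operatorname{tanc}y$ and $-\log\cos y$. Hence $\cos2\pi\rho\le R\le\sec2\pi\rho$, and

$$c=-\kappa_R\psi,\qquad \kappa_R=\frac1{f_c+Rs^2f_0^2/f_c}.$$

We may take $I$ to be the range of $\kappa_R$ and apply (12) again.

**Result 3.** *Let $W\le1$. For any noise law there are weights $w_j$ satisfying (8) such that*

$$f_r=f_0+\Delta f\,\frac{\sum w_jf_j}{\sum w_jf_jk_j}.\tag{13}$$

*If the spectrum is symmetric, then*

$$f_r=f_0+\frac{\Delta f}{\bar k+Rs^2f_0/f_c},\qquad\cos2\pi\rho\le R\le\sec2\pi\rho.\tag{14}$$

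*In particular, Eq. (1) strictly overestimates the size of the shift whenever $\Delta f\neq0$.*

For equal amplitudes $s^2=(N^2-1)/12$, which gives Eq. (2). At small $\Delta f$ and $\rho$, the slope for $k=2$, $N=2$ is $5/13$ instead of $2/5$. For $k=2$, $N=5$ it is $2/9$ instead of $1/4$.

For $W>1$ and a symmetric spectrum, note that $\kappa_R=\kappa$ at $R=1$ and that $|\kappa_R-\kappa|\le|R-1|(1/f_c-\kappa)$. Equation (11) then gives

$$|\bar T-T_m|\le W(\sec2\pi\rho-1)(1/f_c-\kappa).$$

The period predicted by Eq. (1) lies at distance $|\varepsilon|(1/f_c-\kappa)$ from $T_m$. So Eq. (1) also fails for $W>1$ as soon as $|\varepsilon|>W(\sec2\pi\rho-1)$.

Schouten's stimulus [6] has amplitudes $(\frac12,1,\frac12)$, so $s^2=\frac12$. Under the conditions of Result 3, the threshold device has a slope *below* $1/n$, whereas the listeners' slopes lie above it. By (13), three tones give a slope above $1/n$ exactly when $w_1f_1>w_3f_3$. The excess slope thus requires a tilt of the spectrum before the threshold, and noise alone does not produce it.

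### 2.4 Modeling the ambiguity and the optimal noise

Keep the equally spaced tones, and let $\xi$ be standard Gaussian. Take the white-noise limit

$$B\to\infty,\qquad \sigma=\frac{d}{\sqrt{2\ln(B/f_0)}},$$

with $d$ fixed, and put $u=U-d$. The Gaussian tail estimates give

$$\Phi(u)\le\frac{f_0}{\sqrt{4\pi\ln(B/f_0)}}\to0,\qquad \Phi(v)\to\infty\quad\text{for }v>u .$$

If $u\ge\sum A_j$, the device falls silent. Otherwise, suppose that this $u$ satisfies Assumptions 3 and 4.

Then $p$ tends to the indicator of $|\psi|<W/2$, the rate $r$ tends to $f_0W$, and the error term in Result 1 vanishes. The first and last exceedances of each peak tend to its ends. Dominated convergence applies to (10) and (11).

Put $\omega=\min(W,1)$. In the limit, the last peak of a beat has its mark in $(-W/2,-W/2+\omega)$, and the first peak has its mark in $(W/2-\omega,W/2)$. So $g$ tends to the indicator of an interval centred at $\varepsilon/2$, of length

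$$\big[\omega-|W-\omega-\varepsilon|\big]_+ ,$$

where $[y]_+=\max(y,0)$. Dividing by $W$ gives the weight of the ghost line. For this indicator, $g(\psi)-g(-\psi)$ has constant sign on $\psi>0$, so the derivation of Result 3 now works for every $W$.

It remains to find the other lines.

- **If $W\ge1$,** the length above is positive for at most two of the equivalent detunings $\varepsilon+\mathbb Z$, and their weights sum to $1/W$. The remaining weight $1-1/W$ belongs to adjacent peaks of one beat.
- **If $W<1$,** spikes occur at the returns of the rotation $\psi\mapsto\psi+\varepsilon\pmod 1$ to an interval of length $W$. For irrational $\varepsilon$, Slater's theorem [10] describes these returns. Let $q_1$ and $q_2$ be the least positive integers with $a_1=\{q_1\varepsilon\}<W$ and $a_2=1-\{q_2\varepsilon\}<W$. The return time and displacement are $(q_1,a_1)$, $(q_2,-a_2)$ and $(q_1+q_2,a_1-a_2)$, on subintervals of lengths $W-a_1$, $W-a_2$ and $a_1+a_2-W$. Each pair is one line, and its weight is the corresponding length divided by $W$.

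**Result 4.** *In the Gaussian white-noise limit, the ghost line has weight*

$$P=\frac{\big[\min(W-|\varepsilon|,\;2+\varepsilon-W)\big]_+}{W}.\tag{15}$$

*Whenever $P>0$, its position obeys (13), and (14) for a symmetric spectrum, with no restriction on $W$. For irrational $\varepsilon$, at most three lines have positive weight.*

Since $W$ increases with $d$, Eq. (15) is the resonance curve of GSR. For $\varepsilon>-1$ it has a unique maximum:

| Detuning | Optimal $W_*$ | Maximal weight |
|---|---|---|
| $-1<\varepsilon\le0$ | $1$ | $1-\lvert\varepsilon\rvert$ |
| $\varepsilon\ge0$ | $1+\varepsilon$ | $1/(1+\varepsilon)$ |

Let $H(\psi)$ be the height of the peak with mark $\psi$, that is, the maximum of $\sum A_j\cos2\pi(f_jx+\psi)$ within the cube. Then $H(W/2)=u$, and the optimal noise within the range of Assumptions 3 and 4 is

$$\sigma_*\sim\frac{U-H(W_*/2)}{\sqrt{2\ln(B/f_0)}},\tag{16}$$

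provided that $W_*$ lies in that range.

It does so for two tones of equal amplitude $A$ with $k\ge2$ and $|\varepsilon|<1$, taking $\tau_d=1/(2f_2)$. Any $u>A$ satisfies Assumption 3 for some $\rho<1/4$. Evaluating the input at $x=-W_*/(2f_c)$ gives

$$H(W_*/2)\ge2A\cos\frac{\pi W_*}{2k+1+2\varepsilon}>A .$$

Two consequences can be tested. First, an upward shift reaches a higher weight than a downward shift of the same size. Second, at $W=1$ and $0<\varepsilon<1$ the two neighbouring ghost lines have weights $1-\varepsilon$ and $\varepsilon$, while the mean firing rate is exactly $f_0$. The difference frequency and the shifted pitches thus appear in the same spike train.

## 3 Related work

Counting carrier periods in a beat goes back to de Boer [5] and Schouten et al. [6]. Cartwright, González and Piro [11] obtained the two-tone form of Eq. (1) from three-frequency resonances. The GSR studies in circuits [8], lasers [12] and coupled neurons [13] compare their data with Eq. (1). The correction in Eq. (2) is small enough to be compatible with that agreement: for $N=k=2$, $\Delta f=f_0/2$ and $R=1$, it is below 1% of $f_0$.

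Weighted least-squares expressions like $T_m$ are not new in pitch theory. They appear in Goldstein's optimum processor [14] and in Heller's formula for the autocorrelation peak [15], which has weights $A_j^2$. The contribution here is to derive such a law, with weights $A_j$ and explicit bounds, for the successive spikes of a noisy threshold.

On the stochastic side, Chapeau-Blondeau [16] treated a static threshold with periodic input exactly. Ushakov, Dubkov and Spagnolo [17] calculated interval statistics for a three-neuron model with commensurate tones, taking the sensory neurons' distributions as given. I know of no earlier derivation of Eqs. (4), (9) or (13)–(16).

The points $t_n$ of the nonempty peaks form a cut-and-project set, and reading frequencies of gaps as volumes is standard for such sets [18]. The three-gap structure is Slater's [10]. The logarithmic scaling in Section 2.4 is analogous to Freidlin's quasi-deterministic limit [19]. Explanations of the excess slope by combination tones or cochlear nonlinearity [20,21] are consistent with the need for a spectral tilt found above.

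## 4 Ghost stochastic resonance with other inputs

### 4.1 A general weak-noise limit

The cosine shape and the whiteness of the noise can be dropped in a limit $\delta\to0$. Assume the following.

1. $F$ is any $C^2$ function on a torus of dimension $D\ge2$. It has a unique global maximum, placed at $0$, with nondegenerate Hessian $-Q$. In this section $\langle a,b\rangle=a\cdot Qb$.
2. The phases obey $\dot\theta=f+\delta\gamma(t)$, where $f=f_0K$ and $K\in\mathbb Z^D$ has greatest common divisor 1. The process $\gamma$ is bounded and stationary, and represents both detuning and jitter. The initial phase is uniform and independent of $\gamma$.
3. The noise is $\delta^2\xi(t/\delta)$. The process $\xi$ is stationary, independent of the input, bounded above, and has a finite range of dependence. It has continuous paths, or is sampled as in Section 2.1 with value $-\infty$ between samples.
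4. The threshold is $F(0)+\delta^2b$ with $b>0$, and $0<\tau_d<1/f_0$ is fixed.

The ghost line now means $|f_0T-1|<1/2$. Define

$$Y_c=\inf\{x:\ \xi(x)-\tfrac12x^2\langle f,f\rangle>c\}.$$

For $z$ orthogonal to $f$, put

$$X(z)=Y_{b+\langle z,z\rangle/2},\qquad p(z)=\mathrm{Prob}(X(z)<\infty),\qquad C(e)=\int p(z)p(z+e)\,dz,$$

and assume $\int p>0$. Split the phase error accumulated in one period as

$$\int_0^{1/f_0}\gamma\,dt=\Gamma_\parallel f+\Gamma_\perp,\qquad\langle\Gamma_\perp,f\rangle=0 .$$

**Passages.** Because $\xi$ is bounded above, spikes occur only within $O(\delta)$ of $\theta=0$. Mark each passage through this neighbourhood by the point $\delta z$ at which it crosses the hyperplane orthogonal to $f$.

At any fixed time, $\theta$ is uniform and independent of $\gamma$. The normal velocity at the hyperplane is constant up to a factor $1+O(\delta)$. The flux of passages is therefore proportional to $(1+O(\delta))\,dz$ times the law of $\gamma$.

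Since $K$ has greatest common divisor 1, no other passage occurs before a time close to $1/f_0$. Integrating the phase equation shows that the next crossing comes after a time $1/f_0-\delta\Gamma_\parallel+O(\delta^2)$, with mark $z+\Gamma_\perp+O(\delta)$. For small $\delta$, the two passages see independent copies of the noise, and each produces at most one spike.

**Firing.** At time $\delta x$ from a crossing, uniformly for bounded $x$ and $z$,

$$\delta^{-2}\,[F(0)-F(\theta)]=\tfrac12\langle z,z\rangle+\tfrac12x^2\langle f,f\rangle+o(1).$$

The rescaled firing delay therefore lies between $Y_{c-o(1)}$ and $Y_{c+o(1)}$, where $c=b+\langle z,z\rangle/2$.

The map $c\mapsto Y_c$ is monotone, so it has at most countably many jumps. By Fubini's theorem, for almost every $z$ it is almost surely continuous at this $c$. The finite values of $Y_c$ are locally bounded, so both the firing event and the delay converge. The same argument applies to the second passage, and dominated convergence applies to the integral over $z$ and $\gamma$.

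**Symmetry.** Given $\gamma$, the limiting mark on the ghost line has density proportional to $p(z)p(z+\Gamma_\perp)$. The map $z\mapsto-z-\Gamma_\perp$ preserves this density and exchanges the laws of $X(z)$ and $X(z+\Gamma_\perp)$. The difference of the two delays is therefore symmetric about zero.

**Result 5.** *As $\delta\to0$, the weight of the ghost line tends to*

$$\frac{\mathbb E\,C(\Gamma_\perp)}{\int p}.\tag{17}$$

*If this is positive, then on the ghost line $(T-1/f_0)/\delta$ converges in law to $-\Gamma_\parallel+Z$. Here the law of $\gamma$ is reweighted by $C(\Gamma_\perp)$, and $Z$ is symmetric given $\gamma$. These variables are bounded, so their means converge too. For a constant detuning vector $\Delta=\delta\gamma$,*

$$f_r=f_0+\frac{\Delta\cdot QK}{K\cdot QK}+o(\delta),\tag{18}$$

*whatever the law and colour of the noise.*

### 4.2 Non-sinusoidal cycles

Let $F=\sum F_j(\theta_j)$, where each waveform has a unique highest point with curvature $c_j=-F_j''(0)>0$. Equation (18) becomes

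$$f_r-f_0=\frac{\sum c_jk_j\Delta_j}{\sum c_jk_j^2}+o(\delta).$$

Each cycle contributes through its curvature at the top, so a sharp weak pulse can outweigh a broad strong one.

### 4.3 Arbitrary phases

For equally spaced tones with fixed relative phases, take

$$F(\alpha,\beta)=\sum A_j\cos2\pi\big(\varphi_j+\alpha+(j-1)\beta\big),\qquad K=(k,1),\qquad\Delta=(\Delta f,0).$$

If the maximum is unique and nondegenerate, the limiting slope is

$$\frac{\sum A_jk_j\cos\chi_j}{\sum A_jk_j^2\cos\chi_j},$$

where $\chi_j$ is the phase of tone $j$, in radians, at that maximum.

### 4.4 Frequency jitter

By (17), jitter along $K$ moves and broadens the ghost line without reducing its weight. Only the transverse part affects the weight, and it cannot raise it above the jitter-free harmonic value, since $C(e)\le C(0)$ by the Cauchy–Schwarz inequality. For two tones, the transverse part is proportional to $\int_0^{1/f_0}(k_2\gamma_1-k_1\gamma_2)\,dt$.

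## 5 Open questions and future work

The results concern detectors whose only memory is a dead time. They do not cover dynamical neurons, lasers, or the slowly relaxing thresholds of climate models. They also exclude noise strong enough to make the device fire appreciably outside the peaks of Assumption 3.

The position of a line has been defined by its mean, and the mode remains to be studied. At finite bandwidth with $W>1$, the strict inequality in Result 3 has been shown only under the extra condition given in Section 2.3.2. Finally, the error bound behind Result 4 decays only logarithmically in $B$, so experiments at moderate bandwidth should be compared with Eqs. (4) and (10).

## 6 Summary

When the peaks of a multi-tone input are separated, the interval distribution of a noisy threshold can be calculated exactly. Each ghost line lies, within an explicit error, at an amplitude-weighted least-squares period. For equally spaced tones with a symmetric spectrum, this replaces the standard pitch-shift formula by Eq. (14), whose shift is strictly smaller. For Gaussian white noise, Eq. (15) gives the weight of the ghost and Eq. (16) gives the optimal noise. For weak noise, the shift depends on the waveform only through its curvature at the highest peak, and the weight depends on the jitter only through its transverse part.
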